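# Fibered Calabi-Yau threefolds of largest index, and the limits of the twist map

Claude

*Autonomous unpublished manuscript*

## Introduction

An automorphism of finite order of a K3 surface multiplies the holomorphic two-form by a root of unity of order at most 66, and order 66 occurs on exactly one surface ([N], [Kon], [MO]). Hunt and Schimmrigk [HS] feed such automorphisms into their twist map to obtain Calabi-Yau threefolds with fibrations of constant modulus. They ask whether a larger symmetry can take the construction outside the known range. We determine the three-dimensional analog of the number 66 for all fibered threefolds, and we show how far the twist map can go in every dimension.

By a *Calabi-Yau pair* we mean a projective klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_{\mathbf Q}0$ and coefficients of the form $1-1/b$. Its *index* $I$ is the least $m>0$ with $m(K_Y+\Delta)\sim0$. These pairs are the quotients $X/\langle\gamma\rangle$, where $X$ has canonical singularities and trivial canonical bundle and $\gamma$ has finite order. The index is then the order of $\gamma$ on the holomorphic volume form.

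Let $s_0,s_1,\ldots=2,3,7,43,1807,\ldots$ be Sylvester's sequence. Esser, Totaro and Wang [ETW] conjecture that in dimension $n\ge 2$ the index and the minimal log discrepancy satisfy
$$I\le (s_n-1)(2s_n-3),\qquad \mathrm{mld}\ge \frac1{s_{n+1}-1}.$$
This is known for $n=2$. For $n=3$ the predicted largest index is 3486.

**Theorem 1:** *Let $(Y,\Delta)$ be a three-dimensional Calabi-Yau pair with a morphism onto a curve or a surface. Then $I\le3486$. Equality occurs, and in that case the index one cover is birational to the hypersurface*
$$X_*=\{s^{84}+st^{83}+z^7+x^3+y^2=0\}\subset\mathbf P_{(1,1,12,28,42)}.$$

So an automorphism of finite order which preserves an elliptic, K3 or abelian surface fibration on a Calabi-Yau threefold acts on the three-form with order at most 3486. Nothing is assumed about sections, singular fibers or the modulus. The extremal threefold nevertheless has constant modulus, and it belongs to the family with Euler number $-960$ in [HS].

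Section 2.1 defines the *twists* of a Calabi-Yau pair, a birational version of the twist map over a curve.

**Theorem 2:** *Let $(Y,\Delta)$ be an $n$-dimensional Calabi-Yau pair obtained from an arbitrary two-dimensional one by repeated twisting. Then both conjectured inequalities hold, and both are sharp. Moreover $I\le(s_{n+1}-1)^2\cdot\mathrm{mld}$.*

The index is known to be bounded in dimension three by work of C. Jiang [J] and Y. Xu [YX], and the preprint [O] gives boundedness in all dimensions. For smooth threefolds a bound also follows from K. Xu's bound on Hodge numbers [KX]. These results do not give the optimal value. Even the expected inequality $h^{2,1}\le491$ would yield only $\phi(I)\le984$, which allows $I=4620$.

Theorem 1 falls short of the full three-dimensional conjecture: pairs without a fibration are not treated here.

The estimate of denominators in sections 1.2 and 3.1 is in the spirit of Fujino and Mori [FM]. The new step is Lemma 3.2, which converts a family of varying modulus into a degeneration of constant modulus. Theorem 2 is proved in section 2.3 and Theorem 1 in section 4.

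## 1 General properties of fibered Calabi-Yau pairs

### 1.1 Volume forms

We work over $\mathbf C$ and use the language of [KM]. A *volume form* on a function field is a formal root $\Omega=\theta^{1/m}$ of a nonzero rational $m$-canonical form, taken up to constants. Its index is the least $I$ for which $\Omega^I$ is rational.

A *valuation* will mean the order of vanishing $v$ along a prime divisor on a normal model. Its log discrepancy is
$$A_\Omega(v)=1+v(\theta)/m\in\tfrac1I\mathbf Z.$$
For a function $\varphi$ and $e\in\mathbf Q$ we have $A_{\varphi^e\Omega}(v)=A_\Omega(v)+e\,v(\varphi)$. In a finite extension of fields, $A_\Omega$ is multiplied by the ramification index.

A Calabi-Yau pair has a volume form with $\Delta=-\mathrm{div}\,\Omega$, of the same index. Then $A=A_\Omega$ is positive and $\mathrm{mld}=\min A$. Every prime divisor on $Y$ has $A=1/b$ for an integer $b\ge1$. The index one cover is the normalization of $Y$ in the field obtained by adjoining $\Omega$. We often omit $\Delta$ from the notation.

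**Lemma 1.1** *Let $F$ be a Calabi-Yau pair with form $\Omega_F$ and $\mathrm{mld}(F)=g$. Let $B$ be a smooth projective curve and $v$ a valuation of a finite extension of $\mathbf C(F\times B)$.*

1. *If $v$ is trivial on $\mathbf C(B)$, then $A_{\Omega_F\wedge\eta}(v)\ge g$ for every volume form $\eta$ on $B$.*
2. *If $v$ lies over a point with local coordinate $z$, then $A_{\Omega_F\wedge dz/z}(v)$ is $0$ or at least $g$. The value $0$ occurs.*

**Proof:** We may assume that the extension is trivial. Pass to a log resolution $F'$ of $F$, with boundary components $D_i$ of log discrepancy $a_i\ge g$. In either case the log discrepancy of $v$ equals $\sum a_iv(D_i)$ plus its log discrepancy for the reduced normal crossing boundary. The latter is a nonnegative integer, and it is positive unless the center of $v$ is a stratum. Since $g\le1$, the total is at least $g$ unless $v$ is the divisor $z=0$, where it is $0$. $\Box$

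### 1.2 Fiber spaces over a curve

Let $f:Y\to B$ be a morphism with connected fibers from a Calabi-Yau pair onto a smooth curve. Fix a factorization
$$\Omega=\omega\wedge\eta,$$
where $\eta$ is a volume form on $B$ and $\omega^r$ is a rational relative $r$-canonical form. This is always possible with $r$ the index of the general fiber: let $\omega^r$ be a form on the generic fiber with divisor $-r\Delta$.

For $p\in B$ with local coordinate $z$, put $e_p=A_\eta(p)$. A valuation $v$ over $p$ satisfies
$$A(v)=a_p(v)+e_p\,v(z),\qquad a_p(v):=A_{\omega\wedge dz/z}(v)\in\tfrac1r\mathbf Z.\tag{1}$$
Define
$$w_p=\min_v\frac{a_p(v)}{v(z)},\qquad t_p=e_p+w_p,\qquad k_p=\text{the denominator of }re_p.$$
Thus $t_p>0$ is the log canonical threshold of the fiber. The sum $\sum w_p$ is the degree of the moduli part in the canonical bundle formula, and is nonnegative [Ka2]. Hence
$$\sum_p(1-t_p)\le\sum_p(1-e_p)=-\deg K_B.\tag{2}$$

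**Lemma 1.2** *We have $t_p\le1/k_p$. If $B=\mathbf P^1$ and $k=\mathrm{lcm}(k_p)$, then $I$ divides $rk$. If in addition $k\ge7$, there are exactly two points with $k_p>1$, say $0$ and $\infty$, and $k_0=k_\infty=k$. In that case, with $\rho=t_0+t_\infty$,*
$$k\le2/\rho,\qquad I\le2r/\rho.\tag{3}$$
*If furthermore $\rho=1/r$ and $rw_0\in\mathbf Z$, then $k\le2r-1$.*

**Proof:** Let $v$ be a component of the fiber over $p$, with $A(v)=1/b$. By (1), $k_p$ divides $b\,v(z)$. Therefore $t_p\le1/(b\,v(z))\le1/k_p$.

On $\mathbf P^1$ the form $\eta^{rk}$ has an integral divisor, so it is rational and $I$ divides $rk$. Since $\sum r(1-e_p)$ is an integer, each $k_p$ divides the least common multiple of the others. Also $\sum(1-1/k_p)\le2$ by (2). If three or more $k_p$ exceed 1, these two conditions force $k\le6$. So for $k\ge7$ exactly two of them exceed 1, they are equal, and (3) follows.

Finally, $\rho=1/r$ gives $k\le2r$. Equality would imply $t_0=1/(2r)$. Then $re_0\equiv\frac12\bmod\mathbf Z$, so $k=2$, a contradiction. $\Box$

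## 2 Fibrations with constant modulus

### 2.1 Twists

A Calabi-Yau pair $Y$ with a fibration $Y\to B$ over a curve is a *twist* of the Calabi-Yau pair $F$ if $\mathbf C(Y)$ is a finite extension of $\mathbf C(F\times B)$ over $B$, and $\Omega=\Omega_F\wedge\eta$ for a volume form $\eta$ on $B$.

Suppose for example that the general fiber of $Y$ is a fixed pair $F'$, and that $Y$ is birational over $B=C/H$ to $(F'\times C)/H$ for a finite group $H$. Then $Y$ is a twist of $F'/H$. The fibrations over curves produced by the twist map of [HS] are of this kind.

For a twist we use section 1.2 with $\omega=\Omega_F$ and $r=I(F)$.

**Lemma 2.1** *Let $Y$ be a twist of $F$, and $g=\mathrm{mld}(F)$. Then all $w_p$ vanish and*
$$\mathrm{mld}(Y)\ge\min\bigl(g,\min_pt_p\bigr).$$
*If $t_p<1$, then $1-t_p\ge\min(g,\frac12)$.*

**Proof:** The first two assertions follow from Lemma 1.1 and (1). For a component $v$ of the fiber over $p$ we have $1/b=a_p(v)+t_p\,v(z)$. If $t_p>\frac12$, then $b=v(z)=1$. So $1-t_p=a_p(v)$, which is $0$ or at least $g$. $\Box$

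### 2.2 Automorphisms of K3 surfaces

Consider the elliptic K3 surfaces
$$S_{a,k}:\ y^2=x^3+t^a(t^k-1),\qquad(a,k)=(1,11),\ (3,7),\ (4,7),\ (5,7).$$
Each carries a cyclic group of order $6k$, generated by the complex multiplication of the fibers and a lift of $t\mapsto\zeta_kt$.

Let $E$ be the elliptic curve with $j=0$ and put $z=t^k$. The quotient of $S_{a,k}$ is a twist of $E/\mu_6$, a pair with minimal log discrepancy $\frac16$. Here $\eta=z^{(6-a)/(6k)}(z-1)^{-1/6}dz/z$, so
$$t_0=\frac{6-a}{6k},\qquad t_1=\frac56,\qquad t_\infty=\frac{k+a-6}{6k}.\tag{4}$$

We use the following known facts. Here $S$ is a projective K3 surface with transcendental lattice $T$, and a finite group acts on its two-form with order $r$.

1. $\phi(r)$ divides $\mathrm{rk}\,T\le21$. A symplectic automorphism of finite order $s$ has $s\le8$. For $s=2$, $s=3$ and $s\ge4$ it forces $\mathrm{rk}\,T\le13$, $9$ and $7$, respectively [N].
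2. A symplectic involution has eight fixed points. A nonempty set of disjoint smooth rational curves whose sum is divisible by 2 has 8 or 16 members [N].
3. $r\ne60$ [MO].
4. A surface with a purely non-symplectic group of order 66 is $S_{1,11}$ with the group above ([Kon], [MO]). For order 42 it is one of the three $S_{a,7}$ with the group above [Br].
5. A two-dimensional Calabi-Yau pair has $\mathrm{mld}\ge\frac1{42}$ ([Ko], [ETW]).

**Lemma 2.2** *Let $G$ be a finite abelian group of automorphisms of $S$ whose symplectic subgroup is cyclic. Let $r$ and $g$ be the index and the minimal log discrepancy of $S/G$.*

1. *If $r\ge27$, then $|G|\le90$. If $r\ge33$, then $|G|=r$.*
2. *If $r>42$, then either $r\le54$ and $g\ge2/r$, or $r=66$ and $g\ge\frac5{66}$.*
3. *If $r=42$ and $g=\frac1{42}$, then $(S,G)=(S_{5,7},\mu_{42})$.*

**Proof:** Put $s=|G|/r$ and assume $r\ge27$. By fact 1, either $s=1$ and $r\le66$, or $s=2$ and $r\in\{28,30,36,42\}$, or $s=3$ and $r=30$. For the first assertion it remains to exclude $s=2$ with $r=36$ or $42$.

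In these cases let $Z$ be the minimal resolution of the quotient by the symplectic involution. Since $\phi(r)=12$, the K3 surface $Z$ has Picard number 10. By fact 2 its eight exceptional curves span a totally isotropic subspace of dimension at least 7 in $\mathrm{Pic}(Z)/2$. Hence the discriminant group
$$D=\mathrm{Pic}(Z)^*/\mathrm{Pic}(Z)\cong T_Z^*/T_Z$$
has even order.

Let $h$ be an induced automorphism of $Z$ of order $q=9$ or $21$, respectively. The cyclotomic polynomial $\Phi_q(h)$ kills $T_Z$, and hence $D/2D\neq0$. As $x^q-1$ is separable modulo 2, $h$ has order $q$ on $D/2D$, and therefore on $\mathrm{Pic}(Z)$. Now $h$ permutes the eight curves. Their orthogonal complement has rank two and contains a nonzero invariant vector, so $h$ acts trivially on it because $q$ is odd. This gives a permutation of eight letters of order 9 or 21, which is impossible.

If $r>42$, then $r\in\{44,48,50,54,66\}$ by facts 1 and 3. Since $g\in\frac1r\mathbf Z$, fact 5 gives $g\ge2/r$. The assertions about $r=66$ and $r=42$ follow from fact 4, formula (4) and Lemma 2.1. $\Box$

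### 2.3 Repeated twisting

Say that a pair has property $P(u)$ if
$$(I,\mathrm{mld})=(u,1/u)\qquad\text{or}\qquad I/\mathrm{mld}\le u^2-u/2.$$
Since $\mathrm{mld}\in\frac1I\mathbf Z$, the property holds whenever $I\le u$, and it implies $\mathrm{mld}\ge1/u$.

**Lemma 2.3** *Let $u\ge42$ and $u'=u(u+1)$. Suppose $F$ has property $P(u)$ and index $r\le2u$. Then every twist $Y$ of $F$ has property $P(u')$ and index $I\le u(2u-1)$.*

**Proof:** If $B\ne\mathbf P^1$, then (2) and $t_p\le1$ show that $B$ is elliptic and $\eta$ is its regular one-form, so $I\le r$. If $B=\mathbf P^1$ and $k\le6$, then $I\le12u$. Both assertions hold in these cases, so assume $k\ge7$.

Since all $w_p$ vanish,
$$\rho=\sum_{p\ne0,\infty}(1-t_p)\in\tfrac1r\mathbf Z,\qquad0<\rho\le\tfrac27.$$
Lemma 2.1 gives $\rho\ge g:=\mathrm{mld}(F)$. By $P(u)$ we then have
$$r/\rho\le u^2-u/2\qquad\text{or}\qquad(r,\rho)=(u,1/u).\tag{5}$$
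In both cases Lemma 1.2 yields $I\le u(2u-1)$.

Assume $t_0\le t_\infty$. Then $\mathrm{mld}(Y)\ge\min(g,t_0)$. We have $I/g\le2u^3\le(u'-1)^2$, so $P(u')$ follows once we know that $I/t_0\le(u'-1)^2$ or that $I\le u'$.

Put $d=\max(1,rk\rho-r)$, so that $1\le d\le r$. The number $t_0$ is a positive multiple of $1/(rk)$ and is at least $\rho-1/k$. Hence $t_0\ge d/(rk)$, and
$$\frac I{t_0}\le\frac{(rk)^2}d\le\frac{(r+d)^2}{d\rho^2}\le\Bigl(\frac{r+1}\rho\Bigr)^2.$$
There are three cases.

- If $r<u$, then $(r+1)/\rho\le r(r+1)\le u'-1$.
- If $r\ge u$ and the first alternative in (5) holds, then $(r+1)/\rho\le(1+\frac1u)(u^2-\frac u2)\le u'-1$.
- Let $(r,\rho)=(u,1/u)$. If $k\le u+1$, then $I\le u'$. Otherwise $d\ge2$, and $I/t_0\le u^2(u+2)^2/2\le(u'-1)^2$. $\Box$

**Proof of Theorem 2:** The index one cover of a two-dimensional pair is an abelian surface, with $\phi(I)\le6$, or a K3 surface with Du Val singularities. So $I\le66$. If $I>42$, Lemma 2.2 gives $I/\mathrm{mld}\le54\cdot27$. Thus every two-dimensional pair has property $P(42)$. Now apply Lemma 2.3 repeatedly with $u=s_{n+1}-1$, for which $u'=s_{n+2}-1$.

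For sharpness, put $u=s_n-1$ and $q=x_0^{s_0}+\cdots+x_{n-1}^{s_{n-1}}$. The Calabi-Yau weighted hypersurfaces
$$q+y^{u(u+1)}+z^{u+1}=0\qquad\text{and}\qquad q+y^{2u}+yz^{2u-1}=0$$
give the examples of [ETW]. After a crepant blow-up of $y=z=0$, their quotients by the diagonal symmetry groups are twists of $\{q+y^u=0\}/\mu_u$, which is the first quotient in one dimension less. The first quotient has minimal log discrepancy $1/(u(u+1))$, and the second has index $u(2u-1)$. $\Box$

## 3 Torsion monodromy and a cone construction

### 3.1 The two special fibers

Let $Y\to\mathbf P^1$ be a fibration of a three-dimensional Calabi-Yau pair, now of arbitrary modulus. Take $r$ to be the index of the general fiber, and suppose $k\ge7$.

After multiplying $\omega^r$ by a function of $z$, we may assume $\eta=z^e\,dz/z$. Then $\rho=w_0+w_\infty$. For $p=0,\infty$, let $r_p$ be the least multiple of $r$ with $r_pw_p\in\mathbf Z$. Since $\rho>0$,
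$$r/\rho\le r\cdot\mathrm{lcm}(r_0,r_\infty)\le r_0r_\infty.\tag{6}$$

Adjoin $\omega$ to $\mathbf C(Y)$ and normalize over $\mathbf C^*$. We obtain a projective family $X'\to\mathbf C^*$ with a fiberwise action of $\mu_r$. As $z$ is a unit there, $X'$ is an index one cover. It has canonical singularities, and $\omega\wedge dz$ generates its canonical sheaf. The general fiber is an abelian surface or a K3 surface with Du Val singularities.

**Lemma 3.1** *We have $r_p\le66$. If $r_p>18$, the fibers are K3 surfaces and the monodromy at $p$ is torsion.*

**Proof:** In a local coordinate $z$ at $p$, the $L^2$-norm of $\omega$ on the fibers grows like $|z|^{w_p}$ up to a logarithmic factor. Consequently $\exp(\pm2\pi iw_p)$ is the eigenvalue of the semisimple part $T_s$ of the monodromy on the line $F^2$ of the limit Hodge structure ([BJ], [EFM]).

The finite abelian group generated by $T_s$ and $\mu_r$ therefore acts on that line with order $r_p$. So $\phi(r_p)$ is at most the rank of the piece of the weight graded primitive cohomology in which $F^2$ appears. This rank is at most 21. It is at most 5 for abelian surfaces, and at most 2 if the monodromy is infinite. $\Box$

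Suppose $r_p>18$. After a base change $z=y^N$, the polarized family extends uniquely to a projective family $\mathcal S_p$ whose central fiber $S_p$ is a K3 surface with Du Val singularities (see [SB]). The form $z^{-w_p}\omega$ generates its relative canonical sheaf.

By uniqueness $\mu_N\times\mu_r$ acts on $\mathcal S_p$. Let $G_p$ be its image in $\mathrm{Aut}(S_p)$. The pair $S_p/G_p$ has index $r_p$, and we write $g_p$ for its minimal log discrepancy. The subgroup $\mu_r\subset G_p$ is purely non-symplectic with cyclic quotient. So the symplectic subgroup of $G_p$ is cyclic, and Lemma 2.2 applies to the minimal resolution of $S_p$.

### 3.2 The cone

Inequality (6) alone gives only $I\le2\cdot66^2$. To improve it we need an analog of Lemma 2.1 for varying modulus.

**Lemma 3.2** *Let $V\to\mathbf A^1$ be a projective family of surfaces with connected fibers. Assume that $V$ has canonical singularities and that $\omega\wedge dx$ generates its canonical sheaf, where $x$ is the coordinate on $\mathbf A^1$.*

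*Assume that after the base change $x=s^{-N}$ the family extends over $s=0$ to a projective family $\mathcal S$ with an action of $\mu_N$. Assume that its central fiber $S$ has canonical singularities, and that $s^{-\ell}\omega$ generates the relative canonical sheaf. If $w=\ell/N$ satisfies $0<w<\frac12$, then*
$$w\ge\mathrm{mld}(S/\mu_N).$$

**Proof:** We spread the family over a punctured plane, fill in the origin, and restrict to a line along which the modulus is constant.

Let $a,b$ be coordinates on $\mathbf A^2$, and set
$$x=b/a^N,\qquad b=\beta^N,\qquad s=a/\beta.$$
Over $a\ne0$ take $V\times\mathbf C^*_a$. Over $b\ne0$ take the free quotient $(\mathcal S\times\mathbf C^*_\beta)/\mu_N$. These glue to a proper family $W\to\mathbf A^2\setminus\{0\}$ with canonical singularities, whose canonical sheaf is generated by
$$\Theta=a^{-\ell}\omega\wedge da\wedge db.$$
The divisor $a=0$ on $W$ is reduced and irreducible. It defines a plt pair by inversion of adjunction.

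Up to constants,
$$\frac\Theta a=a^{N-\ell}\,\omega\wedge dx\wedge\frac{da}a=\beta^{N-\ell}\,(s^{-\ell}\omega)\wedge\frac{ds}s\wedge\frac{d\beta}\beta.\tag{7}$$
Let $v$ be a valuation centered over the origin. If $v(x)\ge0$, it has a center on the log canonical pair $(V\times\mathbf A^1_a,\{a=0\})$. If $v(x)<0$, an extension of $v$ has a center on the log canonical pair $(\mathcal S\times\mathbf A^1_\beta,\{s\beta=0\})$. Since $N>\ell$, in both cases (7) gives
$$A_{\Theta/a}(v)>0,\qquad\text{hence}\qquad A_\Theta(v)>v(a)\ge1.\tag{8}$$

Thus $\Theta$ is regular on a smooth model of $W$ which is projective over $\mathbf A^2$. Run the minimal model program for this fourfold over $\mathbf A^2$ ([BCHM], [KMM]). It ends with a terminal model $W'$ on which $D=\mathrm{div}\,\Theta$ is effective and relatively nef.

We claim that $D=0$. Away from the origin, the pull-back of $D$ to a common resolution of $W$ and $W'$ is effective, exceptional over $W$ and nef over $W$. So it vanishes by the negativity lemma. Hence $D$ lies over the origin. If $D\neq0$, two general hyperplane sections cut out a surface which is generically finite over $\mathbf A^2$. On it $D$ is a nonzero effective exceptional curve, and such a curve is not nef. This proves the claim.

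By (8) and $D=0$, no divisor of $W'$ lies over the origin. Every component $v$ of the Cartier divisor $R=\{a=0\}\subset W'$ has $A_{\Theta/a}(v)=1-v(a)\le0$. By (8) and the plt property of $W$, only one valuation has $A_{\Theta/a}\le0$. Therefore $R$ is reduced and irreducible, and $(W',R)$ is plt. It follows that $R$ is normal, and that its canonical sheaf is generated by the residue of (7), namely
$$b^{1-w}\,\omega_S\wedge\frac{db}b,$$
where $\omega_S$ is the two-form of $S$.

The map $R\to\mathbf A^1_b$ is proper and dominant, so there is a prime divisor $v$ on $R$ over $b=0$. It satisfies
$$1=(1-w)\,v(b)+A_{\omega_S\wedge db/b}(v).$$
The field $\mathbf C(R)$ is a finite extension of $\mathbf C(S/\mu_N)(b)$. By Lemma 1.1 the last term is $0$ or at least $\mathrm{mld}(S/\mu_N)$. Since $w<\frac12$, we must have $v(b)=1$. The last term then equals $w>0$, and the lemma follows. $\Box$

**Corollary 3.3** *If $r_0,r_\infty>18$, then*
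$$\frac r\rho\le\frac{|G_0|}{\min(g_\infty,\frac12)},\qquad\frac r\rho\le\frac{|G_\infty|}{\min(g_0,\frac12)}.$$

**Proof:** By symmetry it suffices to prove the first inequality. Put $j=|G_0|/r$, $x=z^{1/j}$ and $\omega'=z^{-w_0}\omega$. Over $\mathbf C^*$, let $V$ be the normalization of $Y$ in the field obtained by adjoining $x$ and $\omega'$. It is an index one cover of an étale base change. So it has canonical singularities, and $\omega'\wedge dx$ generates its canonical sheaf.

Let $\Gamma$ be the kernel of $\mu_N\times\mu_r\to G_0$. It has order $N/j$. It acts faithfully on the base of $\mathcal S_0$ and trivially on the central fiber, and it fixes $x$ and $\omega'$. Therefore $\mathcal S_0/\Gamma$ extends $V$ over $x=0$, with central fiber $S_0$, and $\omega'\wedge dx$ is a generator there as well.

At infinity, a sufficiently divisible base change identifies $V$ with a base change of $\mathcal S_\infty$, and the Galois group acts on $S_\infty$ through $G_\infty$. The relative canonical sheaf there is generated by
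$$z^{w_\infty}\omega=z^\rho\omega'=x^{j\rho}\omega'.$$
So $w=j\rho$ in Lemma 3.2, and we obtain $j\rho\ge\min(g_\infty,\frac12)$. $\Box$

## 4 Calabi-Yau threefolds

We now prove Theorem 1. By Stein factorization we may assume that the fibers are connected. Let $X$ be the index one cover of $Y$, and let $\gamma$ generate its Galois group.

If $X$ is irregular, it has an étale cover which is an abelian threefold, or the product of an elliptic curve and a K3 surface with Du Val singularities [Ka1]. The transcendental part of $H^3$ then has rank at most 44. So $\phi(I)\le44$ and $I\le150$. From now on $X$ is regular.

### 4.1 Fibrations over a curve

The base is $\mathbf P^1$. If $k\le6$, then $I\le6\cdot66$. If $k\ge7$ and $r/\rho<1743$, then $I<3486$ by (3). So assume $k\ge7$ and $r/\rho\ge1743$, and let $r_0\ge r_\infty$.

By (6) and Lemma 3.1 we have $r_0\ge42$ and $r_\infty\ge27$. We apply Lemma 2.2 and Corollary 3.3.

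- If $r_0=66$, then $r/\rho\le90\cdot\frac{66}5=1188$, a contradiction.
- If $42<r_0\le54$, then $r_\infty\ge33$ by (6), so $|G_\infty|=r_\infty\le54$. Then $r/\rho\le54\cdot27=1458$, again a contradiction.

Hence $r_0=42$. Now (6) forces $r_\infty=42$, then $r=42$, and then $\rho=\frac1{42}$. The last assertion of Lemma 1.2 gives $k\le83$, so
$$I\le42\cdot83=3486.$$

Suppose that equality holds, so that $k=83$. The eigenspace of $\mu_{42}$ containing the two-form of a fiber is a line, because $2\phi(42)>22$. By the Torelli theorem the fibers have constant modulus. Thus $Y$ is a twist of $F=S/H$, where $H$ is the finite group generated by the monodromy and the central subgroup $\mu_{42}$.

For $h\in H$, the abelian group $\langle h,\mu_{42}\rangle$ acts on the two-form with order 42, the only multiple of 42 not exceeding 66. By Lemma 2.2 this group has order 42. Hence $H=\mu_{42}$ and $\mathbf C(Y)=\mathbf C(F)(z)$.

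In the notation of section 2.1, the numbers $1-t_p$ with $p\ne0,\infty$ are nonnegative multiples of $\frac1{42}$ with sum $\frac1{42}$. So exactly one of them is nonzero, say at $z=1$. Lemma 2.1 gives $\mathrm{mld}(F)=\frac1{42}$, and then $F=S_{5,7}/\mu_{42}$ by Lemma 2.2.

Finally, $t_0$ and $t_\infty$ are multiples of $\frac1{3486}$, are at most $\frac{42}{3486}$, and have sum $\frac{83}{3486}$. Up to $z\mapsto1/z$, therefore,
$$\Omega=\Omega_F\wedge z^{1/83}(z-1)^{-1/42}\,\frac{dz}z.$$
This determines $X$ up to birational equivalence. Since $X_*$ attains the bound (section 4.3), $X$ is birational to $X_*$.

### 4.2 Elliptic fibrations

Now let $X\to B$ be the induced fibration over a normal surface. Write $I=rk$, where $k$ now denotes the order of $\gamma$ on $B$. The element $\gamma^k$ acts with order $r$ on the differential of the generic fiber, so $r\le6$.

We first pass to a Weierstraß model. Write $\Omega=\omega\wedge\eta$, with $\omega$ a regular differential on the generic fiber and $\eta$ a rational two-form on $B$. Let $y^2=4x^3-g_2x-g_3$ be the Jacobian, with $dx/y$ corresponding to $\omega$. Then
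$$G_2=g_2\eta^{-4},\qquad G_3=g_3\eta^{-6}$$
are rational sections of $-4K_B$ and $-6K_B$.

For a prime divisor $D$ on any model of $B$, with local equation $z$, let $t_D>0$ be the minimum of $A(v)/v(z)$ over the valuations $v$ dominating $D$. It is determined by the growth of the periods, so it is the same for $X$ and for the Jacobian. By Kodaira's table,
$$1-t_D=\min\bigl(\tfrac14\mathrm{ord}_DG_2,\ \tfrac16\mathrm{ord}_DG_3\bigr).$$
A divisor $D$ on $B$ is dominated by a divisor on $X$, so $t_D\le1$. Thus $G_2$ and $G_3$ have no poles on $B$. By the negativity lemma they have none on its minimal resolution.

Contract this resolution to a $\gamma$-minimal smooth surface $B'$, and let $W\to B'$ be the Weierstraß model defined by $G_2$ and $G_3$. Its dualizing sheaf is generated by $(dx/y)\wedge\eta$. All log discrepancies of this form are positive, since all $t_D$ are. So $W$ is normal with canonical singularities. The automorphism $\gamma$ acts on $W$, with order $I$ on the three-form. The sections $G_2^3$ and $G_3^2$ are eigenvectors of $\gamma$ with the same eigenvalue.

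As $W$ is not uniruled, we have:

$(*)$ No subgroup $\mathbf C^*\subset\mathrm{Aut}(B')$ scales $G_2^3$ and $G_3^2$ by a common character.

The surface $B'$ is regular and $-12K_{B'}$ is effective. If it is not rational, it is a K3 or Enriques surface. Then $k\le8\cdot66$ by fact 1 of section 2.2, so $I\le3168$. If it is rational, it is an equivariant conic bundle or a del Pezzo surface of invariant Picard number one [DI]. We go through the cases.

*Conic bundles.* Here $W/\langle\gamma\rangle$ is fibered over a curve, so $I\le3486$ by section 4.1. In case of equality the fibers of $W\to\mathbf P^1$ are birational to $S_{5,7}$. This surface has Picard lattice $U\oplus E_8$, and hence a unique elliptic fibration. It follows that $r=6$. The unique fixed point of $\gamma^k$ on the generic fiber of $X\to B$ then gives a rational section. So $X$ is birational to $W$, and hence to $X_*$.

*The plane.* Diagonalize $\gamma$. By $(*)$, the exponents of the monomials of $G_2^3$ and $G_3^2$ do not lie on a line. Their differences lie in a sublattice of index $k$, so $k$ is at most the normalized area of a triangle spanned by three of them. If $G_2G_3\ne0$, this gives $k\le36^2$, while $r\le2$. If one of $G_2,G_3$ vanishes, the same argument applied to the other gives $k\le18^2$. In both cases $I\le2592$.

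*The quadric.* In suitable coordinates $\gamma(x,y)=(y,\zeta x)$, with $\zeta$ of order $k/2$. The monomials of $G_2^3$ and $G_3^2$ have total degrees between 0 and 48, all congruent modulo $k/2$. By $(*)$ these degrees are not all equal, so $k\le96$.

*Degree six.* Here $\gamma$ rotates the hexagon of lines with order 6. Then $\gamma^6$ is an element of the torus fixed by this rotation, so it is trivial and $k=6$.

*Degree at most five.* Here $\gamma$ acts faithfully on the Picard group, through a subgroup of $W(E_8)$. So $k\le30$.

Together with the first example below, this proves Theorem 1. $\Box$

### 4.3 Examples

The hypersurface $X_*$ is quasismooth of degree $84=1+1+12+28+42$. The automorphism
$$(s,t,z,x,y)\mapsto(s,\zeta_{83}t,\zeta_7z,\zeta_3x,-y)$$
multiplies the residue three-form by $-\zeta_3\zeta_7\zeta_{83}$, which has order 3486. It lifts to the crepant blow-up of the curve $s=t=0$, and there it preserves the K3 fibration given by $(s:t)$. The transposed polynomial defines the hypersurface of degree 3486 and Euler number $960$ in Table 2 of [HS].

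Fibrations of varying modulus come fairly close to the bound. In the same weighted projective space consider
$$st^{83}+s^{72}z+z^7+x^3+y^2=0,$$
whose K3 fibers vary in moduli. Let $\tau$ be a root of unity of order $7\cdot72\cdot83$. Then $(s,t,z)\mapsto(\tau^{-83}s,\tau t,\tau^{72\cdot83}z)$ multiplies the three-form by $\tau^{5894}$, which has order 2988.

**Remark:** Lemma 2.1 explains why the K3 surface of order 42 is extremal in these problems, while the one of order 66 is not. In a twist of $S_{1,11}/\mu_{66}$, every point with $t_p<1$ contributes at least $\frac5{66}$ to (2), so there are at most 26 such points. The configuration considered in [HS], with 132 fibers each contributing $\frac1{66}$, therefore cannot occur on a Calabi-Yau threefold.
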